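# Orientable 5-cycle double covers of locally planar graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** An *orientable 5-cycle double cover* of a graph consists of five directed even subgraphs that together use every edge once in each direction. Archdeacon and Jaeger conjectured that every bridgeless graph has one. We prove their conjecture for locally planar graphs on every surface. For each surface there is an integer $r$ such that every 2-connected cubic graph with an $r$-representative embedding in that surface has a 5-face-colorable closed 2-cell embedding in some orientable surface. The proof combines (1) a surgery along an induced cycle of the dual that removes all nonorientability and uses only five colors; (2) a lemma that enlarges odd holes in triangulations; and (3) a structural theorem giving either a 3-edge-coloring or an odd hole to which that lemma applies. The statement about double covers follows for graphs with arbitrary degrees.

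## 1. Introduction

Graphs are finite and loopless, and parallel edges are allowed. Surfaces are compact, connected and without boundary unless we say otherwise. An embedding is *closed 2-cell* if its faces are open disks bounded by cycles. An embedding in a surface other than the sphere is *$r$-representative* if every noncontractible closed curve meets the graph at least $r$ times.

The Cycle Double Cover Conjecture was proved in 2026 [13, 14]. Consequently every 2-connected cubic graph has a closed 2-cell embedding, but the proof does not control the orientability of the surface. The Orientable Strong Embedding Conjecture [8], which asks for an orientable surface, remains open even for cubic graphs. So does the following strengthening of its cubic case, which also implies Tutte's 5-Flow Conjecture.

**Conjecture 1.1** (Archdeacon [3], Jaeger [9]). *Every 2-edge-connected graph has an orientable 5-cycle double cover.*

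Two classical sources of such covers are known. Tutte [17] showed that a 3-edge-colorable cubic graph has an orientable 4-cycle double cover. Also, a 5-coloring of the faces of an embedding in an *orientable* surface gives an orientable 5-cycle double cover. Thomassen's Five Color Theorem [16] therefore settles Conjecture 1.1 for graphs of large representativity on each orientable surface.

Much less is known for nonorientable surfaces. Robertson and Zha conjectured that a graph with a nonorientable closed 2-cell embedding also has an orientable one [4, Conjecture 1.1]. Ellingham and Zha [4] proved this for cubic graphs in the projective plane, with no bound on the number of face colors, and asked for such a bound. Mohar [11] pointed out that the reductions which give cycle double covers in small genus do not preserve orientability.

For the projective plane, the computer-assisted edge-coloring theorem of Inoue et al. [7] now shows that cubic graphs of large representativity are 3-edge-colorable. On an arbitrary surface, large representativity is known to give a 3-edge-coloring when all faces have even length [10]. A conjecture attributed to Robertson, which to our knowledge is open, says that the condition on the faces is unnecessary.

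Our main result covers all surfaces and attains the conjectured number of colors. It appears to be new for every nonorientable surface other than the projective plane.

**Theorem 1.2.** *For every surface $\Sigma$ other than the sphere there is an integer $r(\Sigma)$ with the following property. Every 2-connected cubic graph with an $r(\Sigma)$-representative embedding in $\Sigma$ has a closed 2-cell embedding in some orientable surface whose faces can be properly colored with five colors.*

For double covers we can allow arbitrary degrees, and we need only count crossings with edges.

**Corollary 1.3.** *Let $G$ be a 2-edge-connected graph embedded in $\Sigma$. Suppose that every noncontractible closed curve avoiding the vertices crosses $G$ at least $r(\Sigma)$ times. Then $G$ has an orientable 5-cycle double cover, and in particular a nowhere-zero 5-flow.*

*Proof.* We may assume $r(\Sigma)\ge2$. The faces of $G$ are open disks, the dual $G^*$ is loopless, and its noncontractible closed walks have length at least $r(\Sigma)$.

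In each face of $G^*$, of length $d$ say, insert $d$ concentric $d$-cycles and a central vertex. Join each layer to the next by a band of $2d$ triangles, taking the facial walk as the outermost layer, and join the innermost cycle to the center. A path through the inserted vertices can be replaced by a walk along the facial walk that is no longer. We thus obtain a loopless triangulation with no noncontractible cycle shorter than $r(\Sigma)$.

Its dual is a 2-connected cubic graph to which Theorem 1.2 applies, and it contracts to $G$. Orientable 5-cycle double covers are preserved by contraction. ∎

These results do not settle Conjecture 1.1, and they do not contain the small-representativity cases of [4].

Section 2 fixes notation. Section 3 describes the surgery, which needs an induced cycle of the dual with a prescribed parity. Section 4 gives reductions and the lemma on odd holes. In Section 5 we show that either a cycle of the required parity exists or the graph is 3-edge-colorable. This division into two cases is modeled on [4, Theorem 5.2], where the second outcome is a reducible 4-cycle.

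## 2. Definitions and notation

A *5-labeling* of a graph assigns to each directed edge an ordered pair $(a,b)$ of distinct colors from $\{1,\dots,5\}$. The reverse edge receives $(b,a)$, and the vectors $e_a-e_b$ are required to form a $\mathbb Z^5$-valued flow. The five coordinates of this flow are the five directed even subgraphs of an orientable 5-cycle double cover, so the two notions are equivalent.

At a vertex of degree 3 the outgoing labels must be $(a,b),(b,c),(c,a)$, with $a,b,c$ distinct. In a cubic graph each color therefore forms disjoint directed cycles. Attaching a disk to each of these cycles gives the following.

**Observation 2.1.** *A connected cubic graph with a 5-labeling has a 5-face-colorable closed 2-cell embedding in an orientable surface.*

**Observation 2.2** (Tutte [17]). *A 3-edge-colorable cubic graph has a 5-labeling.*

Indeed, orient the cycles of the three two-colored 2-factors to get flows $f_1,f_2,f_3$. On every edge the four flows

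$$\tfrac12(f_1+f_2+f_3),\quad \tfrac12(f_1-f_2-f_3),\quad \tfrac12(-f_1+f_2-f_3),\quad \tfrac12(-f_1-f_2+f_3)$$

take the values $1,-1,0,0$ in some order.

We work mainly in the dual. A *triangulation* $T$ is a loopless embedded graph whose faces are open disks of length 3. Its dual $T^*$ is a 2-connected cubic graph. The *edge-width* of $T$ is the length of a shortest noncontractible cycle. It equals the representativity of $T^*$, because a curve through a vertex of degree 3 can be rerouted to cross at most one edge instead.

Suppose that an oriented part of $T$ is properly colored with five colors. Label each directed edge of $T^*$ there by the colors on its left and on its right. These *induced labels* satisfy the flow condition at every triangle of that part.

From now on $\Sigma$ is not the sphere, so a contractible cycle bounds a unique closed disk. The cycle *encloses* the vertices in the interior of that disk. A *hole* is a contractible induced cycle of length at least 4, and it is *odd* or *even* according to its length. We use two standard facts.

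**Observation 2.3.** *If a connected embedded graph has only contractible cycles, then it lies in a disk. This disk contains the disks bounded by its cycles.*

**Observation 2.4.** *Let a chordless cycle of length at least 4 bound a triangulated disk. Then the enclosed vertices induce a nonempty connected graph, and each vertex of the cycle has an enclosed neighbor.*

We also use the Four Color Theorem [2] and the following two results. A *surface minor* is obtained by deletions and contractions performed in the surface, and is considered up to homeomorphism of the surface.

**Theorem 2.5** (Thomassen [16]). *For each surface, every graph embedded in it with sufficiently large edge-width is 5-colorable.*

**Theorem 2.6** (Robertson and Seymour [15]; see also [12, Section 5.9]). *For every graph $M$ embedded in a surface $\Sigma$ other than the sphere, there is an integer $r$ such that every graph with an $r$-representative embedding in $\Sigma$ has $M$ as a surface minor.*

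## 3. Converting nonorientable embeddings to orientable ones

We cut the surface into a planar piece, color that piece, and read off induced labels. Across one of the cuts the orientation reverses. We compensate by exchanging two colors across that cut. This is a coloring version of the surgeries in [5] and [4, Theorem 3.4].

The first lemma supplies the coloring. Its method, contraction followed by recoloring with a spare color, is that of Albertson and Hutchinson [1].

**Lemma 3.1.** *Let $J$ be a plane graph, and let $\mathcal B$ be a set of induced cycles of $J$ at pairwise distance at least 14. Suppose that each $B\in\mathcal B$ is properly colored from $\{1,\dots,5\}$, either with two colors, or with two colors and a third that appears on just one vertex. Then the coloring extends to a proper 5-coloring of $J$.*

*Proof.* Let $B^-$ be the two-colored part of $B$, which is connected. Contract each $B^-$ to a vertex, delete loops, and color the resulting planar graph with $1,2,3,4$. Restore each $B^-$, coloring it alternately with the color of its contracted vertex and with 5. This gives a proper coloring $c$ of $J$ in which 5 appears only on the cycles of $\mathcal B$.

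For each $B$, some permutation $\pi$ of the colors takes $c|_B$ to the prescribed coloring. Write $\pi=\tau_1\cdots\tau_6$, where each $\tau_i$ is the identity or a transposition involving 5. Put $\pi_i=\tau_1\cdots\tau_i$, with $\pi_0$ the identity. Recolor each vertex $v$ at distance $d\le 6$ from $B$ with $\pi_{\min(6,\,7-d)}(c(v))$.

Because the cycles are far apart, no edge is affected by two of them. If the ends of an edge are treated with different permutations, these are $\pi_i$ and $\pi_{i-1}$ for some $i$, and the old colors $\alpha,\beta$ of the ends are distinct and different from 5. The new colors are $\pi_{i-1}(\tau_i(\alpha))$ and $\pi_{i-1}(\beta)$. They differ because $\tau_i(\alpha)\in\{\alpha,5\}$. ∎

**Theorem 3.2.** *Let $T$ be a simple triangulation of a nonorientable surface $\Sigma$. Let $R_0,\dots,R_m$ be disjoint induced cycles of $T$ with the following properties.*

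1. *Cutting along $R_0$ gives an orientable surface with boundary.*
2. *Cutting along all the cycles gives a sphere with holes, whose boundary cycles are at pairwise distance at least 14 in the cut triangulation.*
3. *$R_0$ is one-sided and of odd length, or two-sided and of even length.*

*Then $T^*$ has a 5-labeling.*

*Proof.* By (3), we can color the boundary arising from $R_0$ alternately with 1 and 2 so that the two copies of each vertex get different colors. Color each other $R_i$ with two colors, adding a third at one vertex if its length is odd, and give both of its copies this coloring. Extend the coloring by Lemma 3.1.

Now reglue $R_1,\dots,R_m$. We obtain a proper 5-coloring of the triangulation cut along $R_0$ alone. Orient this surface and take the induced labels.

The cut surface is connected and $\Sigma$ is nonorientable, so the orientations on the two sides of $R_0$ disagree. On the two halves of an edge of $T^*$ crossing $R_0$, left and right are therefore exchanged. The colors 1 and 2 are exchanged as well. Hence the two halves receive the same label, and we have a 5-labeling of $T^*$. ∎

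Large representativity will give us (1) and (2). The difficulty is (3), since all the relevant induced cycles can have the wrong parity.

## 4. Reductions and odd holes

We first remove short contractible cycles, and then describe how the remaining 4-cycles are arranged. The section ends with our main technical lemma.

Call a triangulation *reduced* if it is simple and each of its triangles bounds a face.

**Lemma 4.1.** *Let $r\ge4$. If $T^*$ has a 5-labeling for every reduced triangulation $T$ of $\Sigma$ with edge-width at least $r$, then the same holds for every triangulation of $\Sigma$ with edge-width at least $r$.*

*Proof.* We use induction on the number of vertices. If $T$ is not reduced, some contractible cycle $C$ of length 2 or 3 encloses a vertex. Delete everything inside $C$, and merge the two edges of $C$ if it has length 2. The edge-width does not decrease, so the smaller dual has a 5-labeling.

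On the edges crossing $C$, directed outward, this labeling gives $(a,b),(b,a)$ or $(a,b),(b,c),(c,a)$. Properly 5-color the part of $T$ in the disk of $C$. The vertices of $C$ get distinct colors. We may therefore permute the colors and choose an orientation of the disk so that the induced labels agree with the given ones across $C$. ∎

For the rest of this section, $T$ is reduced and has edge-width at least 9.

A *box* is a 4-cycle that encloses a vertex, and its four vertices are its *corners*. A box is induced, since a chord would exhibit its disk as the union of two faces. An *inner path* of a box is an induced path between two opposite corners whose internal vertices are all enclosed by the box. By Observation 2.4, both pairs of opposite corners are joined by inner paths.

A vertex is *free* if no box encloses it. Let $T^\circ$ be the subgraph induced by the free vertices.

**Lemma 4.2.** *Each face of $T^\circ$ is a face of $T$ or is bounded by a maximal box, meaning a box whose disk is maximal under inclusion. Moreover:*

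*(a) every triangle of $T^\circ$ bounds a face of $T^\circ$, and every 4-cycle of $T^\circ$ bounds a face or a union of two triangular faces;*

*(b) no two vertices of $T^\circ$ have three common neighbors in $T^\circ$.*

*Proof.* For a set $X$ of faces of $T$, let $\partial X$ be the set of edges incident with exactly one face in $X$. Suppose that $X$ and $Y$ are the sets of faces inside two boxes, that they intersect, and that neither contains the other. Then the boxes meet, so they lie in a common disk by Observation 2.3. Also

$$|\partial(X\cap Y)|+|\partial(X\cup Y)|\le|\partial X|+|\partial Y|=8 .$$

Both sets on the left are nonempty even subgraphs. If $|\partial(X\cap Y)|=3$, then $X\cap Y$ is a single face. Two of its edges then lie on the same box, which gives that box a chord. Hence $|\partial(X\cup Y)|\le4$, and $X\cup Y$ is the set of faces inside a box.

It follows that a maximal box contains every box with which it shares a face. In particular, maximal boxes have disjoint interiors and their corners are free. This proves the first assertion.

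Triangles of $T^\circ$ are faces of $T$ and lie in no box, because boxes are induced. A box whose corners are all free must be maximal. These two facts give (a).

For (b), three paths of length 2 with the same ends lie in a disk. Two of them then form a box enclosing the middle vertex of the third. ∎

We call the nontriangular faces of $T^\circ$ *quadrilaterals*.

The next lemma says that an odd hole around a free vertex can be enlarged until it reaches any prescribed enclosing cycle.

**Lemma 4.3.** *Let $x$ be a free vertex and $Z$ a contractible cycle. Among the odd holes that enclose $x$ and whose vertices are enclosed by $Z$, let $H$ be one whose disk is maximal. Then some vertex of $H$ is adjacent to a vertex of $Z$.*

*Proof.* Suppose not. Let $J$ be the subgraph induced by the vertices in the disk of $H$ together with all neighbors of $H$. Then $J$ is 2-connected and lies strictly inside $Z$. Let $S$ be the cycle bounding its outer face.

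All triangles at a vertex of $H$ belong to $J$, so $S$ is disjoint from $H$. Thus every vertex of $S$ has a neighbor on $H$. The cycle $S$ is induced, since a chord would lie inside $S$ and would separate $H$ from some vertex of $S$.

Let $A$ be the closed annulus between $H$ and $S$, and let $h$ and $s$ be the lengths of these cycles. A closed walk in $A$ is *essential* if it winds once around $A$. An essential cycle encloses $x$, so it has length at least 5. By the maximality of $H$:

> (E) Every essential induced cycle other than $H$ is even.

Any essential closed walk can be shortened to an essential induced cycle, by discarding closed subwalks and using chords. Hence:

> (L) Every essential closed walk other than $H$ has length at least 6.

We shall prove that $s$ is odd, contrary to (E).

Pass to the universal cover of $A$, which is an infinite strip. Identify the lifts of the vertices of $H$, in order, with the integers. Write $u_i$, $i\in\mathbb Z$, for the lifts of the vertices of $S$, in the same direction. One turn around $A$ adds $h$ to the integers and $s$ to the subscripts.

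Let $l_i$ and $r_i$ be the least and greatest integers adjacent to $u_i$. Planarity gives

$$l_i\le r_i\le l_{i+1}.$$

List the distinct values among the $l_i$ and $r_i$ as $\cdots<x_0<x_1<\cdots$, and let $n$ be such that $x_{k+n}=x_k+h$. *Step $k$* is the interval $[x_k,x_{k+1}]$. It is either a *span* $[l_i,r_i]$ or a *gap* $[r_i,l_{i+1}]$.

**Claim 1.** *Every span has odd length.*

*Proof of Claim.* Let $t=r_i-l_i\ge2$. Since $T$ is simple, $t<h$. The vertex $u_i$ and the arc $[r_i,l_i+h]$ form an essential induced cycle of length $h-t+2$. By (E), $t$ is odd. □

Let $i(k)$ be the least $i$ with $r_i>x_k$, and let $j(k)$ be the greatest $j$ with $l_j<x_{k+1}$. Thus $i(k)=j(k)$ for a span, and $i(k)=j(k)+1$ for a gap. For $k<m$ define the path

$$S(k,m)=u_{i(k)}u_{i(k)+1}\cdots u_{j(m)}.$$

Its integer neighbors lie in $[x_k,x_{m+1}]$. Only its first vertex can be adjacent to $x_k$, and this happens exactly when step $k$ is a span. The corresponding statement holds at the other end.

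Call the pair $(k,m)$ *admissible* if $m=k+1$, or if $m=k+2$ and step $k+1$ is a gap.

**Claim 2.** *If $(k,m)$ is admissible, then $S(k,m)$ has fewer than $s$ vertices.*

*Proof of Claim.* First suppose that the middle step of three is a gap $[p,q]$. Let $u,u'$ be the consecutive vertices of $S$ that define this gap. The path contains $u$ and $u'$. Its vertices up to $u$ have $r$-value $p$, and its vertices from $u'$ onward have $l$-value $q$.

Suppose that the path has at least $s$ vertices. Choose $s$ consecutive ones including $u$ and $u'$, the first being $w$ and the last $w'$. In $T$ the vertices $w'$ and $w$ are adjacent, and

$$p,\ u,\ u',\ q,\ w',\ w,\ p$$

is an essential closed walk of length 6. By (L) it has no essential shortcut. Therefore $u\ne w$ and $u'\ne w'$, and neither $w'p$ nor $wq$ is an edge. Also $g=q-p$ satisfies $3\le g\le h-3$.

As $u\neq w$, the predecessor of $u$ has $r$-value $p$, so $p$ is the only neighbor of $u$ on $H$. Likewise $q$ is the only neighbor of $u'$ on $H$. We obtain two essential induced cycles:

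- the path $p\,u\,u'\,q$ with the arc $[q,p+h]$, of length $h-g+3$;
- the path $q\,w'\,w\,p$ with the arc $[p,q]$, of length $g+3$.

Since $h$ is odd, one of them is odd, contrary to (E).

Now let $m=k+1$. If either step is a gap, then $S(k,m)$ is a subpath of a path just considered. Otherwise all its vertices are adjacent to $x_{k+1}$. If there were $s$ of them, we would get an essential closed walk of length 3, contrary to (L). □

For an admissible pair, Claim 2 gives $j(m)+1\le i(k)+s-1$. Hence

$$x_{m+1}\le l_{j(m)+1}\le r_{i(k)+s-1}\le x_k+h. \tag{1}$$

In particular, $n\ge3$ if there is a gap.

We now choose, periodically in $k$, a path $P_k$ from $x_k$ to $u_{i(k)}$ and a path $Q_k$ from $u_{j(k)}$ to $x_{k+1}$. For a span, both are single edges. For a gap, the arc $[x_k,x_{k+1}]$ and the vertices $u_{i(k)},u_{j(k)}$ form a chordless cycle. It bounds a disk in $A$, which we call a *pocket*. Let $P_k$ and $Q_k$ be shortest paths with the required ends whose internal vertices lie in the interior of the pocket. They exist by Observation 2.4.

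**Claim 3.** *If $(k,m)$ is admissible, then $P_k$, $S(k,m)$, $Q_m$ and the arc $[x_{m+1},x_k+h]$ form an essential induced cycle.*

*Proof of Claim.* By (1) the arc is well defined, though it may be a single vertex. Its length is at most $h-2$, so it is an induced path.

By Claim 2, $S(k,m)$ is an induced path in $T$, and it omits the vertices of $S$ immediately before and after it. Its neighbors on $H$ lie in $[x_k,x_{m+1}]$, so its only edges to the arc are $P_k$ and $Q_m$ when these are single edges.

If step $k$ is a gap, the internal vertices of $P_k$ have neighbors only in its pocket. The only vertices of the boundary of that pocket that lie on our cycle are the two ends of $P_k$. The same holds for $Q_m$. If both pockets exist, they are distinct because $m-k\le 2<n$. Thus there is no chord. □

Put

$$a_k=x_k+i(k)+|P_k|,\qquad b_k=x_{k+1}+j(k)+|Q_k|,$$

where $|\cdot|$ denotes length. The cycle of Claim 3 has length congruent to $h+a_k+b_m$ modulo 2. By (E), $a_k+b_m$ is odd for every admissible pair $(k,m)$. By Claim 1, $a_k+b_k$ is odd whenever step $k$ is a span.

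If step $k$ is a span, then $a_{k-1}+b_k$ and $a_k+b_k$ are both odd. If it is a gap, then $a_{k-1}+b_{k+1}$ and $a_k+b_{k+1}$ are both odd. In either case $a_{k-1}\equiv a_k\pmod2$.

Thus all the $a_k$ have the same parity. But $a_{k+n}=a_k+h+s$, so $s$ is odd. This is the required contradiction. ∎

## 5. Main theorem

We begin with the structural result that provides an odd hole for Lemma 4.3.

**Theorem 5.1.** *Let $T$ be a reduced triangulation of $\Sigma$ with edge-width at least 9. Then at least one of the following holds.*

1. *$T^*$ is 3-edge-colorable.*
2. *There are a free vertex $x$ and an odd hole $H$ enclosing $x$. Moreover, every vertex of $H$ is within distance 3 of $x$, or is enclosed by a box whose corners are within distance 3 of $x$.*

*Proof.* Let $C$ be a vertex, an edge or a triangle of $T^\circ$. Go around $C$, considering in turn the faces of $T^\circ$ that meet it, other than a face bounded by $C$ itself. From each face take the following piece.

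- From a triangle with one vertex in $C$, take the opposite edge.
- From a triangle with two vertices in $C$, take the third vertex.
- From a quadrilateral with an edge in $C$, take the opposite edge.
- From a quadrilateral with just one corner $v$ in $C$, take any inner path joining the two corners adjacent to $v$.

These pieces form a closed walk $W(C)$.

**Claim 1.** *$W(C)$ is a hole enclosing $C$.*

*Proof of Claim.* Let $N$ be the set of vertices of $T^\circ-C$ with a neighbor in $C$. By Lemma 4.2(a), a vertex of $N$ is joined to $C$ either by one edge or by two edges of a triangular face. It cannot have three neighbors in $C$, since $\Sigma$ is not the sphere. Thus no vertex is repeated on $W(C)$, and $W(C)$ bounds a disk around $C$.

An edge joining two vertices of $N$ lies in a triangle or a 4-cycle of $T^\circ$ that meets $C$. By Lemma 4.2(a), it is one of the edges we selected.

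An internal vertex of a selected inner path has neighbors only in its own quadrilateral. The corner $v'$ opposite $v$ is not in $N$. Indeed, $v'$ is not adjacent to $v$, and if it were adjacent to another vertex of $C$, then $v$ and $v'$ would violate Lemma 4.2(b).

Hence $W(C)$ is induced. It encloses a free vertex, so its length is at least 5. □

Every hole constructed below satisfies the distance condition in (2), for any vertex $x$ of $C$. We may therefore assume that all of them are even.

**Claim 2.** *Every inner path of a quadrilateral has even length.*

*Proof of Claim.* Let the quadrilateral be $v_1v_2v_3v_4$, and let $P$ be an inner $v_2v_4$-path. Form $W(v_1)$ using $P$, and then replace $P$ by $v_2v_3v_4$.

By Lemma 4.2(b), $v_1$ and $v_3$ have no common neighbors in $T^\circ$ other than $v_2$ and $v_4$. In particular, $v_3$ is not a corner of another quadrilateral at $v_1$. The new cycle is therefore also a hole enclosing $v_1$. Both holes are even, so $P$ is even. □

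**Claim 3.** *Every face of $T^\circ$ is a quadrilateral.*

*Proof of Claim.* Let $t(v)$ be the number of triangular faces of $T^\circ$ at $v$. By Claim 2, the length of $W(v)$ is congruent to $t(v)$ modulo 2. So every $t(v)$ is even.

If an edge $uv$ separates a triangle from a quadrilateral, then the length of $W(uv)$ is congruent to

$$(t(u)-1)+(t(v)-1)+1,$$

which is odd. Thus the faces are all triangles or all quadrilaterals. If they are all triangles and $uvw$ is one of them, then $W(uvw)$ has length $t(u)+t(v)+t(w)-9$, which is again odd. □

It remains to find a 3-edge-coloring. We use the Kempe chain argument for even pairs, as in [6].

Take a quadrilateral $v_1v_2v_3v_4$ and properly 4-color the part of $T$ in its disk. Suppose that $v_1$ and $v_3$ have different colors. Neither color appears on $v_2$ or $v_4$. A shortest $v_1v_3$-path using only these two colors would therefore be an odd inner path, contrary to Claim 2. So a Kempe exchange makes the colors of $v_1$ and $v_3$ equal.

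The same argument now makes the colors of $v_2$ and $v_4$ equal. This second exchange does not involve the color of $v_1$ and $v_3$.

Rename the four colors as the elements of $\mathbb Z_2^2$, so that the two colors on the corners are $(0,0)$ and $(1,0)$. Give each edge in the disk the sum of the colors of its ends. Every triangle then has three different edge colors, and all four boundary edges have color $(1,0)$.

These edge colorings agree on $T^\circ$. By Claim 3 they combine to give a 3-edge-coloring of $T^*$. ∎

We next set up the grids in which the cycles for Theorem 3.2 will be found. Let $\Sigma$ be nonorientable. A *band* is an embedded copy of the strip $\mathbb R\times[-30.5,30.5]$ modulo one of the two maps $(y,z)\mapsto(y+60,\pm z)$. It is divided into unit square *cells* centered at the integer points. Its *core* is the curve $z=0$, and its *central cell* is the cell $(0,0)$.

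A *frame* is a family of disjoint bands $B_0,\dots,B_m$ satisfying two conditions:

- cutting along the core of $B_0$ gives an orientable surface;
- cutting along all the cores gives a sphere with holes.

Frames exist by the classification of surfaces. The bands $B_1,\dots,B_m$ are necessarily annuli.

We say that $T^*$ *contains* a frame if it has the graph formed by the sides of the cells as a surface minor. Each cell then corresponds to a disk made up of faces of $T^*$, and we regard the corresponding vertices of $T$ as lying in that cell. We have the following properties.

- The vertices in a cell induce a nonempty connected subgraph of $T$.
- Cells with a common side contain adjacent vertices.
- An edge of $T$ with an end in a cell stays in that cell, goes to a cell sharing a side or corner with it, or leaves the band from one of its two outer rows.

**Lemma 5.2.** *For each nonorientable surface $\Sigma$ there is an integer $r$ with the following property. If $T$ triangulates $\Sigma$ with edge-width at least $r$ and $x\in V(T)$, then $T^*$ contains a frame with $x$ in the central cell of $B_0$.*

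*Proof.* By applying a homeomorphism, we can place any given point of $\Sigma$ in the interior of the central cell of the first band of a frame. By compactness, the interiors of these central cells cover $\Sigma$ for some finite collection of frames.

Put these frames in general position, and let $M$ be the embedded graph obtained by superimposing their grids. Every face of $M$ lies in the central cell of the first band of one of the frames.

Choose $r$ for $M$ by Theorem 2.6. Then $M$ is a surface minor of $T^*$, and the face of $T^*$ corresponding to $x$ lies in a face of $M$. Keep a frame whose central cell contains that face. ∎

**Lemma 5.3.** *Let $T$ be reduced with edge-width at least 9, and let $x$ be as in Theorem 5.1(2). Suppose that $T^*$ contains a frame with $x$ in the central cell of $B_0$. Then $T$ has induced cycles of both parities that wind once around $B_0$ and lie in its rows $-12,\dots,12$.*

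*Proof.* Let $D_k$ be the square of cells $(i,j)$ with $|i|,|j|\le k$. The odd hole given by Theorem 5.1 lies in $D_3$. Choose a cycle $Z$ of $T$ that lies in the cells of $D_{10}\setminus D_9$ and goes around $D_9$.

By Lemma 4.3, some odd hole $H$ enclosing $x$ lies inside $Z$ and has a vertex adjacent to $Z$. Thus $H$ lies in $D_{10}$ and has a vertex outside $D_8$.

Since $H$ encloses $x$, it meets both the row and the column of the central cell. Since $H$ is connected, it therefore meets three parallel lines of cells, all rows or all columns, that are numbered $0,4,8$ or $0,-4,-8$.

Follow each of these three lines into $D_{12}$, starting from the same side of the square. In each line we obtain a path of $T$ that starts in $D_{12}\setminus D_{11}$ and stops at its first vertex with a neighbor on $H$. Call these paths $L_1,L_2,L_3$, and their last vertices $w_1,w_2,w_3$. The paths lie outside $H$. Because the lines are four apart, neighbors on $H$ of different $w_i$ are distinct and nonadjacent.

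The edges from $w_i$ to $H$ divide the exterior of $H$ into regions. The other two paths lie in the region that contains the cells of $D_{12}\setminus D_{11}$. Let $I_i$ be the arc of $H$ cut off from this region. It contains all neighbors of $w_i$ on $H$, and its ends are such neighbors. It is a single vertex if $w_i$ has only one neighbor on $H$. By planarity, $I_1,I_2,I_3$ are disjoint.

Two of these three arcs have lengths of the same parity, say $I_1$ and $I_2$. The two arcs of $H$ between $I_1$ and $I_2$ each have length at least 2. Since $H$ is odd, their lengths have opposite parity. They extend to induced $w_1w_2$-paths $A$ and $A'$ of opposite parity, with all internal vertices on $H$.

We now connect $L_1$ to $L_2$ by going around the band. Continue their starting cells by two chains of cells outside $D_{11}$, one running to the left along the band and the other to the right.

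- If the lines are columns, the two chains turn away from each other along row $12$ or $-12$.
- If the lines are rows, one chain continues straight outward. The other turns away from it and passes around $D_{11}$ through the cells of $D_{12}\setminus D_{11}$.

Join the two chains on the far side of the band, staying in rows $-12,\dots,12$. Near $D_{12}$, the first line and its chain do not touch the second line and its chain, even at a corner.

Let $U$ consist of $L_1$, $L_2$ and all vertices in the cells of the joined chain. Then $U$ induces a connected graph, and every $w_1w_2$-path in this graph goes once around the band. Let $P$ be a shortest such path. No internal vertex of $P$ lies on $H$ or has a neighbor on $H$. Therefore $P\cup A$ and $P\cup A'$ are the required induced cycles. ∎

We can now prove the main result.

**Theorem 1.2.** *For every surface $\Sigma$ other than the sphere there is an integer $r(\Sigma)$ with the following property. Every 2-connected cubic graph with an $r(\Sigma)$-representative embedding in $\Sigma$ has a closed 2-cell embedding in some orientable surface whose faces can be properly colored with five colors.*

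*Proof.* If $\Sigma$ is orientable, apply Theorem 2.5 to the dual and keep the given embedding. So suppose that $\Sigma$ is nonorientable, and let $r(\Sigma)\ge9$ satisfy Lemma 5.2.

By Observation 2.1 and Lemma 4.1, it suffices to find a 5-labeling of $T^*$ for each reduced triangulation $T$ with edge-width at least $r(\Sigma)$. If $T^*$ is 3-edge-colorable, use Observation 2.2. Otherwise Theorem 5.1 gives a vertex $x$, and Lemma 5.2 gives a frame $B_0,\dots,B_m$ with $x$ in the central cell of $B_0$.

By Lemma 5.3, choose an induced cycle $R_0$ winding once around $B_0$, of odd length if $B_0$ is a Möbius band and of even length if it is an annulus. For $i\ge1$, let $R_i$ be a shortest cycle that lies in row 0 of $B_i$ and winds around $B_i$. This cycle is induced.

Each $R_i$ is isotopic within its band to the core. Hence cutting along $R_0$ gives an orientable surface, and cutting along all the $R_i$ gives a sphere with holes.

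A path between two different boundary cycles of the cut triangulation must leave the band in which it starts. This is also true for the two copies of a two-sided $R_i$, because $R_i$ separates its annulus. The cycles lie in rows $-12,\dots,12$ and the bands extend to rows $\pm30$, so such a path has length greater than 14.

All the hypotheses of Theorem 3.2 hold, and $T^*$ has a 5-labeling. ∎

Three limitations remain. Replacing five colors by four in Theorem 1.2 would be equivalent to proving that these cubic graphs are 3-edge-colorable. We have given no explicit bound on $r(\Sigma)$, and its dependence on $\Sigma$ in the nonorientable case comes only from Lemma 5.2. Finally, for noncubic graphs Corollary 1.3 gives a double cover but not necessarily a closed 2-cell embedding, because contraction can make a face pass through a vertex more than once.

## References

[1] M. O. Albertson and J. P. Hutchinson, Graph color extensions: when Hadwiger's conjecture and embeddings help, *Electron. J. Combin.* **9** (2002), R37.

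[2] K. Appel and W. Haken, Every planar map is four colorable, Part I, *Illinois J. Math.* **21** (1977), 429–490; Part II (with J. Koch), ibid., 491–567.

[3] D. Archdeacon, Face colorings of embedded graphs, *J. Graph Theory* **8** (1984), 387–398.

[4] M. N. Ellingham and X. Zha, Orientable embeddings and orientable cycle double covers of projective-planar graphs, *European J. Combin.* **32** (2011), 495–509; arXiv:0911.2713.

[5] J. R. Fiedler, J. P. Huneke, R. B. Richter and N. Robertson, Computing the orientable genus of projective graphs, *J. Graph Theory* **20** (1995), 297–308.

[6] J. Fonlupt and J. P. Uhry, Transformations which preserve perfectness and H-perfectness of graphs, *Ann. Discrete Math.* **16** (1982), 83–95.

[7] Y. Inoue, K. Kawarabayashi, A. Miyashita, B. Mohar and T. Sonobe, Three-edge-coloring projective planar cubic graphs: a generalization of the Four Color Theorem, *Proc. FOCS* (2024).

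[8] F. Jaeger, A survey of the cycle double cover conjecture, *Ann. Discrete Math.* **27** (1985), 1–12.

[9] F. Jaeger, Nowhere-zero flow problems, in *Selected Topics in Graph Theory 3*, Academic Press, 1988, 71–95.

[10] Y. Kasai, N. Matsumoto and A. Nakamoto, Grünbaum colorings of even triangulations on surfaces, *J. Graph Theory* **87** (2018), 475–491.

[11] B. Mohar, Strong embeddings of minimum genus, arXiv:0908.1933.

[12] B. Mohar and C. Thomassen, *Graphs on Surfaces*, Johns Hopkins University Press, 2001.

[13] OpenAI, A proof of the cycle double cover conjecture, July 2026.

[14] S. Oum, A proof of the cycle double cover conjecture by OpenAI: an exposition, arXiv:2607.16356.

[15] N. Robertson and P. D. Seymour, Graph minors. VII. Disjoint paths on a surface, *J. Combin. Theory Ser. B* **45** (1988), 212–254.

[16] C. Thomassen, Five-coloring maps on surfaces, *J. Combin. Theory Ser. B* **59** (1993), 89–105.

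[17] W. T. Tutte, On the imbedding of linear graphs in surfaces, *Proc. London Math. Soc. (2)* **51** (1949), 474–483.
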